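# Exact Thresholds for the Poincaré–Sobolev Levels of GJMS Operators on Hyperbolic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge2$ and $0<s<n/2$, we determine the strict-gap and attainment regions of the Poincaré–Sobolev levels of the GJMS operator $\mathcal P_s$ on $\mathbb H^n$ and of its companion $\widetilde{\mathcal P}_s$. The threshold is given by the sign of one explicit integral. We also determine when the critical Brezis–Nirenberg equation has a positive finite-energy solution, apart from negative parameters for $\mathcal P_s$ with $\sin\pi s<0$. As a consequence, the Hardy–Sobolev–Maz'ya inequality of order $s$ holds with the Euclidean Sobolev constant whenever $n\ge3$ and $s\ge(n+1)/4$. For integer order $k$ this happens exactly when $2k<n<4k$, contrary to earlier assertions for $2k+2\le n<4k$.

## 1 Introduction and Main Results

This paper locates the parameter at which the Poincaré–Sobolev level of a GJMS operator on $\mathbb H^n$ falls below the Euclidean Sobolev constant. Let $n\ge2$ and $0<s<n/2$, and put
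$$\rho=\tfrac{n-1}2,\quad a=\tfrac n2-s,\quad q=\tfrac{2n}{n-2s},\quad p=q-1,\quad L=\Delta_{\mathbb H^n}+\rho^2,\quad \mathcal A=\sqrt{-L}.$$
Following Lu and Yang [15], define $\mathcal P_s=m_s(\mathcal A)$ and $\widetilde{\mathcal P}_s=\widetilde m_s(\mathcal A)$, where
$$m_s(\beta)=4^s\frac{|\Gamma(\frac{3+2s}4+\frac{i\beta}2)|^2}{|\Gamma(\frac{3-2s}4+\frac{i\beta}2)|^2},\qquad \widetilde m_s(\beta)=\frac{|\Gamma(s+\frac12+i\beta)|^2}{|\Gamma(\frac12+i\beta)|^2}.$$
The two operators agree when $s$ is an integer. Throughout, $T=m(\mathcal A)$ is either of them, and $b=m(0)\ge0$ is the bottom of its spectrum. We write $\widetilde b=\widetilde m_s(0)=\Gamma(s+\frac12)^2/\pi$. The level is
$$H_T(\lambda)=\inf_{0\ne u\in C_c^\infty(\mathbb H^n)}\frac{Q_\lambda(u)}{\|u\|_q^2},\qquad Q_\lambda(u)=\langle (T-\lambda)u,u\rangle .$$
It is to be compared with the sharp constant $S_{n,s}$ of the embedding $\dot H^s(\mathbb R^n)\subset L^q(\mathbb R^n)$. The associated Brezis–Nirenberg problem is
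$$Tu=\lambda u+u^p\quad\text{in }\mathbb H^n.\tag{1.1}$$

For $\lambda\le b$, let $\mathcal X_\lambda$ be the completion of $C_c^\infty(\mathbb H^n)$ under $Q_\lambda^{1/2}$. For $\lambda>b$, put $\mathcal X_\lambda=H^s(\mathbb H^n)$. Attainment always refers to $\mathcal X_\lambda$. A *positive solution* of (1.1) is a weak solution $u\in\mathcal X_\lambda$ with $u\ge0$ and $u\not\equiv0$.

### 1.1 Integer-Order GJMS Operators and the Half-Space

On bounded Euclidean domains, the special role of low dimensions was found by Brezis and Nirenberg [4] and studied for polyharmonic operators by Pucci and Serrin [18]. In those dimensions a strict gap is produced by a positive mass of the Green function. This idea goes back to Schoen [21]. The converse is due to Druet [8] for $s=1$, and to De Nitti and König [6] for $s<1$.

On $\mathbb H^n$ the case $s=1$ is understood. Benguria, Frank and Loss [3] proved $H_{\mathcal P_1}(\frac14)=S_{3,1}$ for $n=3$, and Mancini and Sandeep [16] determined when (1.1) has a positive solution. Lu and Yang [13, 14, 15] extended the equality $H_T(b)=S_{n,s}$ to $n\ge3$ and $s\ge(n-1)/2$. For integers $k$ and $n\ge4k$, the gap is strict for all $\lambda>0$ [14], and minimizers exist [5, 9, 12].

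For $s<1$, Musina and Nazarov [17] studied the half-space form of $H_{\widetilde{\mathcal P}_s}(\lambda)$. They proved attainment for $n\ge4s$ and $0<\lambda<\widetilde b$, and conjectured that attainment always fails when $2s<n<4s$.

### 1.2 Fractional GJMS Operators

The work closest to ours is that of H. Chen and R. Chen [5]. They proved that a strict gap implies attainment, up to and including $\lambda=b$. For $n\ge4s$ they found the gap region of $\widetilde{\mathcal P}_s$, and they obtained a gap for $\mathcal P_s$ when $\lambda>\widetilde b\max\{0,\sin\pi s\}$. The threshold for $n/4<s<(n-1)/2$, and for $n=2$ with $s>\frac12$, was left open. So was the nonexistence of positive solutions for $s\ge(n-1)/2$.

For $0\le\lambda\le b$, define the *mass*
$$M_T(\lambda)=\int_{\mathbb R}\Big(\frac1{m(\beta)-\lambda}-\frac1{\widetilde m_s(\beta)}\Big)D_n(\beta)\,d\beta-\frac{\Gamma(\frac n2)^2}{a\,\Gamma(s)^2},\qquad D_n(\beta)=\frac{|\Gamma(\rho+i\beta)|^2}{|\Gamma(i\beta)|^2}.$$
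We show in Section 3.1 that $M_T(0)<0$. If $n\ge4s$, then $M_T(\lambda)=+\infty$ for $\lambda>0$. If $n<4s$, then $M_T$ is finite, continuous and strictly increasing. Put
$$\Lambda_T=\max\{\lambda\in[0,b]:M_T(\lambda)\le0\}.$$
Thus $\Lambda_T=0$ when $n\ge4s$. When $n<4s$, we have $\Lambda_T=b$ if $M_T(b)\le0$, and otherwise $\Lambda_T$ is the unique zero of $M_T$.

**Theorem 1.1.** Let $n\ge2$, $0<s<n/2$ and $T\in\{\mathcal P_s,\widetilde{\mathcal P}_s\}$.

1. If $\lambda\le\Lambda_T$, then $H_T(\lambda)=S_{n,s}$, and the infimum is not attained.
2. If $\Lambda_T<\lambda\le b$, then $0<H_T(\lambda)<S_{n,s}$, and the infimum is attained. On this interval $H_T$ is strictly decreasing.

Since $H_T=-\infty$ on $(b,\infty)$ by [5], the strict-gap region is exactly $(\Lambda_T,\infty)$. The next theorem decides when the interval in part 2 is empty.

**Theorem 1.2.**

1. For each $n\ge2$ there is $s_n\in(\frac n4,\frac n2)$ such that $\Lambda_{\widetilde{\mathcal P}_s}=\widetilde b$ if and only if $s\ge s_n$. It is the unique root of the equation $Z(n,s)=1$, with $Z$ given by (3.6).
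2. One has $s_3=1$, and $s_n<\frac{n+1}4$ for $n\ge4$.
3. If $n\ge3$ and $\frac{n+1}4\le s<\frac n2$, then $\Lambda_T=b$ for both operators.

The conformal equivalence between $\widetilde{\mathcal P}_s$ and $(-\Delta)^s$ on the half-space [15] gives the following consequence.

**Corollary 1.3.** The inequality
$$\int_{\mathbb R^n_+}v(-\Delta)^sv\,dx-\frac{\Gamma(s+\frac12)^2}{\pi}\int_{\mathbb R^n_+}\frac{v^2}{x_1^{2s}}\,dx\ \ge\ S_{n,s}\|v\|_q^2,\qquad v\in C_c^\infty(\mathbb R^n_+),$$
holds if and only if $s\ge s_n$. The best constant on the right is attained if and only if $s<s_n$. For an integer $s=k<n/2$, the inequality holds if and only if $n<4k$.

**Remark 1.1.** The conjecture of [17] therefore fails for $n=3$ and every $s\in(\frac34,1)$. For $n=2$ it holds exactly when $s\ge s_2$.

**Remark 1.2.** For integers with $2k+2\le n<4k$, Corollary 1.3 contradicts the strict inequality $H_{\mathcal P_k}(b)<S_{n,k}$ asserted in [14, Theorem 1.7(2) and the remark after it], and for $(n,k)=(6,2)$ in [13]. That assertion underlies the low-dimensional existence statements in [9], [12, Theorem 1.1] and [5, Proposition 1.2(ii)]. By our theorems, those statements cannot hold in this range. The range $n\ge4k$ is unaffected, and we use none of the disputed statements. The Appendix identifies a discrepancy by a factor $4^k$ and gives an elementary check.

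We turn to solutions that need not be minimizers.

**Theorem 1.4.** Assume that $T=\widetilde{\mathcal P}_s$, or that $\sin\pi s\ge0$, or that $\lambda\ge0$. Then (1.1) has a positive solution if and only if $\Lambda_T<\lambda\le b$. In particular, if $n\ge3$ and $s\ge\frac{n+1}4$, then (1.1) with $T=\widetilde{\mathcal P}_s$ has no positive solution for any real $\lambda$.

These theorems answer problems (i)–(iv) of [5]. They also answer problem (v), with one exception: for $T=\mathcal P_s$, $\sin\pi s<0$ and $\lambda<0$, we exclude minimizers but not other positive solutions.

**Comments on the main difficulties.** As in [3] and [14, 15], we bound the Green function by the Riesz kernel $R$ and apply Lieb's inequality. Those papers rely on explicit kernel estimates, whereas the Green function of $T-\lambda$ has no closed form in general. We write it as $R-K+W_\lambda$, where $K$ is explicit and $W_\lambda$ is a positive mixture of heat kernels. The new point is that $W_\lambda/K$ is nonincreasing in the distance. A sign condition at the pole thus becomes a global bound. It also gives the monotonicity needed for a Pohozaev argument.

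Section 2 collects the tools. Section 3 studies the Green functions and proves Theorems 1.1 and 1.2. Section 4 proves Theorem 1.4.

## 2 Geometric and Analytic Preliminaries

### 2.1 The Ball Model and Radial Functions

We work in the unit ball $\mathbb B$ with conformal factor $\phi(x)=2/(1-|x|^2)$. For $r=d(x,y)$, set
$$z=\sinh^2\tfrac r2,\qquad \zeta=(1+z)^{-1},\qquad \xi=1-\zeta .$$
With $[x,y]^2=1-2x\cdot y+|x|^2|y|^2$, one has
$$4z=\phi(x)\phi(y)|x-y|^2,\qquad 4/\zeta=\phi(x)\phi(y)[x,y]^2.\tag{2.1}$$
On radial functions, $L=z(1+z)\partial_z^2+\frac n2(1+2z)\partial_z+\rho^2$. Hence
$$\begin{aligned}Lz^{-\alpha}&=(\rho-\alpha)^2z^{-\alpha}+\alpha(\alpha+1-\tfrac n2)z^{-\alpha-1},\\ L\zeta^{\alpha}&=(\rho-\alpha)^2\zeta^{\alpha}-\alpha(\alpha+1-\tfrac n2)\zeta^{\alpha+1}.\end{aligned}\tag{2.2}$$

The spherical function $\Phi_\beta$ is the smooth radial solution of $L\Phi_\beta=-\beta^2\Phi_\beta$ with $\Phi_\beta(0)=1$. For real $\nu\ne0$ we have $\Phi_{i\nu}\ge\Phi_0>0$. As $r\to\infty$,
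$$\Phi_{i\nu}\sim c_\nu e^{(|\nu|-\rho)r},\qquad \Phi_0\sim c_0re^{-\rho r},$$
with positive constants. In particular $\Phi_0\notin L^2$.

The kernel of an even multiplier $\vartheta(\mathcal A)$ is the radial distribution $\int_{\mathbb R}\vartheta\,\Phi_\beta\,d\omega(\beta)$, where
$$d\omega=\frac{D_n(\beta)\,d\beta}{2^n\pi^{n/2}\Gamma(\frac n2)}.$$
The density $D_n$ is comparable to $\beta^2$ near zero and to $|\beta|^{n-1}$ at infinity.

Let $\mathcal I_s=C_s|x|^{2s-n}$ be the Riesz kernel, with $C_s=\Gamma(\frac n2-s)/(4^s\pi^{n/2}\Gamma(s))$. Define
$$R_s=C_s(4z)^{-a},\qquad \overline R_s=C_s(\zeta/4)^{a}.$$
For $s\le0$, $R_s$ denotes the distribution obtained by analytic continuation. By (2.2) and analytic continuation,
$$\big((s-\tfrac12)^2-L\big)R_s=R_{s-1},\qquad \big((s-\tfrac12)^2-L\big)\overline R_s=-\overline R_{s-1}.\tag{2.3}$$

To functions $u,f$ on $\mathbb H^n$ we associate $v=\phi^au$ and $F=\phi^{n-a}f$, extended by zero to $\mathbb R^n$. Then $\|v\|_q=\|u\|_q$, $\|F\|_{q'}=\|f\|_{q'}$ and $\int Fv\,dx=\int fu\,dV$. If $f=u^p$, then $F=v^p$.

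### 2.2 Known Results and Duality

We use the following facts.

**(A)** [15, Theorem 1.7, Corollary 5.3 and (2.24)]; see also [5, proof of Proposition 4.10]. For every $\gamma>0$,
$$\widetilde{\mathcal P}_\gamma u=\phi^{-\frac n2-\gamma}(-\Delta)^\gamma(\phi^{\frac n2-\gamma}u),\qquad m_\gamma=\widetilde m_\gamma+\frac{\sin\pi\gamma}{\pi}\big|\Gamma(\gamma+\tfrac12+i\beta)\big|^2.$$
The kernel of $\widetilde{\mathcal P}_\gamma$ is $R_{-\gamma}$, and that of $\mathcal P_\gamma$ is $R_{-\gamma}-\overline R_{-\gamma}$.

**(B)** [15, Theorems 1.3 and 1.8]. One has $H_T(b)>0$.

**(C)** [5, Lemmas 4.1 and 4.2, Proposition 4.12, and the proofs of Theorems 1.7 and 1.8]. One has $\mathcal X_\lambda=H^s(\mathbb H^n)$ for $\lambda<b$, and $H_T(\lambda)\le S_{n,s}$ for all $\lambda$. If $\lambda\le b$ and $H_T(\lambda)<H_T(0)$, then $H_T(\lambda)$ is attained.

**(D)** [11]. The form $\mathcal R(F)=\int F\,(\mathcal I_s*F)\,dx$ satisfies $\mathcal R(F)\le S_{n,s}^{-1}\|F\|_{q'}^2$. Equality holds exactly for multiples of translates of $U_\varepsilon^p$, where $U_\varepsilon=\varepsilon^a(\varepsilon^2+|x|^2)^{-a}$. Moreover $\mathcal I_s*U_\varepsilon^p=cU_\varepsilon$, with $c$ independent of $\varepsilon$.

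**(E)** Boggio's formula [1, 7]. For every $s>0$, the Green function of $(-\Delta)^s$ on $\mathbb B$ with zero exterior data is
$$\frac{\Gamma(\frac n2)}{4^s\pi^{n/2}\Gamma(s)^2}\,|x-y|^{2s-n}\int_0^{1/z}\frac{t^{s-1}\,dt}{(1+t)^{n/2}}.$$

For $\lambda\le b$ and $f\in L^{q'}$, define
$$J_\lambda(f)=\sup_{u\in C_c^\infty}\Big(2\int fu\,dV-Q_\lambda(u)\Big).$$
This is the squared norm of $f$ in the dual of $\mathcal X_\lambda$. It is nondecreasing in $\lambda$, it satisfies $J_b=\sup_{\lambda<b}J_\lambda$, and
$$H_T(\lambda)^{-1}=\sup_{f\ne0}J_\lambda(f)/\|f\|_{q'}^2.\tag{2.4}$$
If $u$ attains $H_T(\lambda)$, then $f=|u|^{q-2}u$ attains this supremum, since $J_\lambda(f)\ge(\int fu)^2/Q_\lambda(u)$. We also write $J_\lambda(F)$ and $Q_\lambda(v)$ in the Euclidean variables.

### 2.3 Completely Monotone Multipliers

Monotonicity of radial functions always refers to the variable $r$.

**Lemma 2.1.** Let $\nu>0$, and let $\Psi>0$ be smooth and radial with $\psi=(\nu^2-L)\Psi>0$. Let $f\ge0$ be continuous and radial. Suppose that $g=(\nu^2-L)f$ is locally integrable, and continuous for $r>0$. If $g/\psi$ is nonincreasing and $\liminf_{r\to\infty}f/\Psi=0$, then $f/\Psi$ is nonincreasing.

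**Proof.** Put $w=(\sinh r)^{n-1}\Psi^2(f/\Psi)'$. Since $\Delta f$ is locally integrable, $w(0+)=0$. Moreover,
$$w'=(\sinh r)^{n-1}\Psi\psi\,\Big(\frac f\Psi-\frac g\psi\Big).$$
If $w$ is positive somewhere, there is $r_1$ with $w(r_1)>0$ and $w'(r_1)>0$. As long as $w$ stays positive, the last bracket increases, so $w'$ stays positive. Hence $f/\Psi$ is strictly increasing on $[r_1,\infty)$, a contradiction. ∎

Let $k_t>0$ be the kernel of $e^{tL}$. The division by $\Phi_0$ below is the familiar ground-state transform; compare [2].

**Lemma 2.2.** Let $\vartheta\not\equiv0$ be a completely monotone function of $\beta^2$ that tends to zero at infinity and is $O(\beta^{-2})$ at zero. Then the kernel $k$ of $\vartheta(\mathcal A)$ is a positive locally integrable function, continuous for $r>0$. The ratio $k/\Phi_0$ is nonincreasing and tends to zero at infinity, and
$$k(0+)=k(0)=\int\vartheta\,d\omega\in(0,\infty].$$

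**Proof.** Consider the cone of nonnegative continuous radial functions $g\in L^2$ for which $g/\Phi_0$ is nonincreasing. Lemma 2.1 with $\Psi=\Phi_0$ shows that $(\nu^2-L)^{-1}$ preserves this cone. The condition at infinity holds because $\Phi_0\notin L^2$. Hence $e^{tL}=\lim_N(1-tL/N)^{-N}$ preserves the cone as well.

Apply this to an approximate identity in the cone. We find that $k_t/\Phi_0$ is nonincreasing. It tends to zero because $k_t\in L^2$.

By Bernstein's theorem, $\vartheta=\int_{(0,\infty)}e^{-t\beta^2}d\eta(t)$ with a positive measure $\eta$. Put $k=\int k_t\,d\eta(t)$. For $0\le\varphi\in C_c^\infty$, Fubini's theorem gives
$$\int k\varphi\,dV=\int\vartheta(\beta)\Big(\int\varphi\Phi_\beta\,dV\Big)d\omega(\beta)<\infty.$$
So $k$ is the kernel of $\vartheta(\mathcal A)$. The other claims follow by monotone and dominated convergence. ∎

The product formula for the Gamma function gives
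$$m(\beta)=\prod_{j\ge0}c_j\frac{\beta^2+\alpha_j^2}{\beta^2+\delta_j^2},\qquad c_j>0,\tag{2.5}$$
where
$$(\alpha_j,\delta_j)=\begin{cases}(j+\frac12,\ j+\frac12+s)&\text{for }\widetilde{\mathcal P}_s,\\ (2j+\frac32-s,\ 2j+\frac32+s)&\text{for }\mathcal P_s.\end{cases}$$
In both cases $|\alpha_j|<\delta_j$. Hence $m-b\asymp\beta^2$ near zero, and the reciprocal of each factor is completely monotone in $\beta^2$. So $1/m$ is completely monotone. For $0\le\lambda\le b$, so is
$$\frac1{m-\lambda}-\frac1m=\sum_{j\ge1}\frac{\lambda^j}{m^{j+1}}.$$

Let $G_\lambda$ be the kernel of $(T-\lambda)^{-1}$, and put $W_\lambda=G_\lambda-G_0$. Lemma 2.2 applies to $G_\lambda$, and to $W_\lambda$ when $\lambda>0$. Write $R=R_s$ and $\kappa_\lambda=G_\lambda/R$. The spectral theorem and (2.1) give, for $0\le\lambda\le b$,
$$J_\lambda(F)=C_s\iint_{\mathbb B\times\mathbb B}\frac{\kappa_\lambda(d(x,y))}{|x-y|^{2a}}F(x)F(y)\,dx\,dy.\tag{2.6}$$
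This holds first for test functions. It extends to $L^{q'}$ by (B) and the positivity of the kernel.

## 3 Green Functions and the Strict-Gap Threshold

### 3.1 The Regular Part

Put $K=R-G_0$, so that $G_\lambda=R-K+W_\lambda$. For $T=\widetilde{\mathcal P}_s$ we denote this function by $\widetilde K$.

**Lemma 3.1.** One has $\widetilde K=\widetilde K(0)\,\zeta^ah(\xi)$, where
$$\widetilde K(0)=\frac{\Gamma(\frac n2)}{2^n\pi^{n/2}a\,\Gamma(s)^2},\qquad h(\xi)=a\int_0^1\tau^{a-1}(1-\xi\tau)^{s-1}d\tau.$$
Furthermore,
$$L(\zeta^ah)=\zeta^a\big[(s-\tfrac12)^2h+(s-1)\zeta h'(\xi)\big].\tag{3.1}$$

**Proof.** By (A), (E) and (2.1),
$$\frac{\widetilde K}R=\frac{\Gamma(\frac n2)}{\Gamma(s)\Gamma(a)}\int_{1/z}^\infty\frac{t^{s-1}\,dt}{(1+t)^{n/2}}.\tag{3.2}$$
The substitution $(1+t)^{-1}=\xi\tau$ gives the first claim. A direct computation gives
$$\zeta^{-a}L(\zeta^ah)=(s-\tfrac12)^2h+\zeta\Big\{\xi\zeta h''+\big[\tfrac n2+(\tfrac n2-2-2a)\xi\big]h'+a(s-1)h\Big\}.$$
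Since $h={}_2F_1(a,1-s;a+1;\xi)$, it satisfies
$$\xi\zeta h''+[a+1-(a+2-s)\xi]h'+a(s-1)h=0.$$
Subtracting this from the braces leaves $(s-1)h'$. ∎

**Lemma 3.2.** For $T=\mathcal P_s$ there are constants $e_j\ge0$ such that
$$K=\overline R_s+\sum_{j\ge0,\ s-\frac32-2j>0}e_j\,\Phi_{i(s-\frac32-2j)}.$$

**Proof.** The formula for $m_s$ makes sense for all real $s$. It gives
$$m_{-s}=1/m_s,\qquad m_s=\big(\beta^2+(s-\tfrac12)^2\big)\big(\beta^2+(s-\tfrac32)^2\big)m_{s-2}.$$
For $-2<s<n/2$, let $G^{(s)}$ be the kernel of $1/m_s$, and put $N_s=R_s-\overline R_s-G^{(s)}$. We prove that $N_s$ is a sum of the stated form, by induction in steps of two.

For $s<0$, (A) gives $N_s=0$, and $N_0=0$ trivially. Lemma 3.1 gives $N_1=0$. Now let $s>0$ with $s\ne1$, and set
$$\mathcal L_s=\big((s-\tfrac32)^2-L\big)\big((s-\tfrac12)^2-L\big).$$
By (2.3), $\mathcal L_sN_s=N_{s-2}$.

For $0<\nu<s-\frac32$, the operator $\mathcal L_s$ multiplies $\Phi_{i\nu}$ by a positive number. By the induction hypothesis we can therefore choose $e_j\ge0$, for $j\ge1$, so that
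$$N'=N_s-\sum_{j\ge1}e_j\Phi_{i(s-\frac32-2j)}$$
solves $\mathcal L_sN'=0$. By ellipticity, $N'$ is smooth. It is radial, and $|s-\frac32|\ne|s-\frac12|$. Hence
$$N'=e_0\Phi_{i(s-\frac32)}+e'\Phi_{i(s-\frac12)}.$$

At infinity, $R_s-\overline R_s\sim Ce^{(s-\frac32-\rho)r}$ with $C>0$, while $G^{(s)}=o(\Phi_0)$ by Lemma 2.2. If $s\le\frac32$, then $N'=o(\Phi_0)$, which forces $e_0=e'=0$. If $s>\frac32$, then $N'\sim Ce^{(s-\frac32-\rho)r}$, which forces $e'=0$ and $e_0>0$. ∎

For both operators, $K$ is therefore smooth and positive. The difference $K-\widetilde K$ is the kernel of $1/\widetilde m_s-1/m$, and this multiplier is $\omega$-integrable by (A). Evaluating at $r=0$ gives
$$W_\lambda(0)-K(0)=\frac{M_T(\lambda)}{2^n\pi^{n/2}\Gamma(\frac n2)}.\tag{3.3}$$
In particular $M_T(0)<0$. For $\lambda>0$, the multiplier of $W_\lambda$ is comparable to $|\beta|^{-4s}$ at infinity. This gives the other properties of $M_T$ stated in Section 1.2.

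### 3.2 Monotonicity of the Kernel Ratios

**Lemma 3.3.** The ratio $K/R$ is nondecreasing, is less than $1$, and tends to $1$ at infinity. If $n<4s$ and $0<\lambda\le b$, then $W_\lambda/K$ is nonincreasing and tends to zero.

**Proof.** The bound $K<R$ holds because $G_0>0$.

*Case 1: $s\ge1$.* We claim that $LK\ge0$. For $\mathcal P_s$ this follows from Lemma 3.2, since (2.2) gives
$$L\zeta^a=(s-\tfrac12)^2\zeta^a+a(s-1)\zeta^{a+1}.$$
For $\widetilde{\mathcal P}_s$, the inequality $\tau(1-\xi)\le1-\xi\tau$ gives $\zeta|h'|\le(s-1)h$. Then (3.1) yields $L\widetilde K\ge[(s-\frac12)^2-(s-1)^2]\widetilde K\ge0$.

Consequently,
$$\big((\sinh r)^{n-1}\Phi_0^2(K/\Phi_0)'\big)'=(\sinh r)^{n-1}\Phi_0\,LK\ge0,$$
so $K/\Phi_0$ is nondecreasing. By Lemma 2.2, both $W_\lambda/K$ and $G_0/K=R/K-1$ are nonincreasing and tend to zero.

*Case 2: $s<1$.* The claims about $K/R$ follow from (3.2) for $\widetilde{\mathcal P}_s$, and from $K/R=\xi^a$ for $\mathcal P_s$. Assume now that $n<4s$. Then $n\le3$, $s>\frac12$ and $a<\rho$. Since $K\ge c\zeta^a$, we have $\Phi_0/K\to0$, and hence $W_\lambda/K\to0$.

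In (2.5) we now have $0<\alpha_0<\delta_0<\alpha_1<\cdots$. For $\operatorname{Im}x>0$, the argument of $m(\sqrt x)$ is a sum of angles subtended by disjoint real intervals, so it lies in $(0,\pi)$. Thus $m(\sqrt x)-\lambda$ is a complete Bernstein function, and its reciprocal is a Stieltjes function [20, Theorems 6.2 and 7.3]:
$$\frac1{m-\lambda}=\int_{[0,\infty)}\frac{d\sigma_\lambda(\mu)}{\beta^2+\mu^2},\qquad \sigma_\lambda\ge0.$$
The measure $\sigma_0$ is supported in $[\alpha_0,\infty)$, because $1/m(\sqrt x)$ is holomorphic off $(-\infty,-\alpha_0^2]$.

Let $g_\mu$ be the kernel of $(\beta^2+\mu^2)^{-1}$, and let $f_{\mu,\nu}$ be the kernel of $(\beta^2+\mu^2)^{-1}(\beta^2+\nu^2)^{-1}$. Then
$$W_\lambda=\lambda\iint f_{\mu,\nu}\,d\sigma_\lambda(\mu)\,d\sigma_0(\nu).$$
For $\mu\ge0$ and $\nu\ge\alpha_0$, the function $f_{\mu,\nu}$ is continuous, since $n\le3$, and it is $o(K)$ at infinity. It solves $(\nu^2-L)f_{\mu,\nu}=g_\mu$. By Lemma 2.1, it suffices to show that $\psi=(\nu^2-L)K$ is positive and that $g_\mu/\psi$ is nonincreasing.

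Up to a factor, $g_\mu$ is the only solution of $Lg=\mu^2g$ on $r>0$ that is $o(\Phi_0)$. Solving with (2.2) and using Euler's integral, we get
$$g_\mu=C\zeta^{\rho+\mu}\int_0^1\big(\tau(1-\tau)\big)^{\mu-\frac12}(1-\zeta\tau)^{-\rho-\mu}d\tau.$$
The integral is log-convex in $\zeta$, and its logarithmic derivative at $\zeta=0$ is $(\rho+\mu)/2$. Hence
$$\partial_\zeta\log g_\mu\ge\rho\Big(\frac1\zeta+\frac12\Big).\tag{3.4}$$
Since $a<\rho$ and $\zeta$ decreases with $r$, it remains to prove
$$\psi>0,\qquad \partial_\zeta\log\psi\le a\Big(\frac1\zeta+\frac12\Big).\tag{3.5}$$

For $\mathcal P_s$, the function $\psi$ is a positive multiple of
$$\zeta^a\big[\nu^2-(s-\tfrac12)^2+a(1-s)\zeta\big].$$
Here $\nu\ge\frac32-s$, so $\nu^2-(s-\frac12)^2\ge2(1-s)$. This gives (3.5).

For $\widetilde{\mathcal P}_s$ we have $\nu\ge\frac12$. By (3.1), $\psi$ is a positive multiple of
$$\zeta^a\big[(\nu^2-\tfrac14)h+(1-s)(sh+\zeta h')\big].$$
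The power series of the two terms are
$$h=\sum_{j\ge0}\frac{a}{a+j}\frac{(1-s)_j}{j!}\xi^j,\qquad sh+\zeta h'=\sum_{j\ge0}\frac{an/2}{(a+j)(a+j+1)}\frac{(1-s)_j}{j!}\xi^j.$$
All coefficients are positive. So the bracket is positive and nonincreasing in $\zeta$, and (3.5) follows. ∎

**Proposition 3.4.** Let $0\le\lambda\le\Lambda_T$. Then $0<\kappa_\lambda\le1$, and $\kappa_\lambda$ is nonincreasing. Moreover, there are $c>0$ and $0<r_1<r_2$ such that
$$\kappa_\lambda(r')-\kappa_\lambda(r)\ge c(r-r')\qquad\text{for }r_1\le r'\le r\le r_2.$$

**Proof.** We have
$$1-\kappa_\lambda=\frac KR\Big(1-\frac{W_\lambda}K\Big).$$
If $\lambda=0$, then $W_\lambda=0$. If $\lambda>0$, then $n<4s$, and (3.3) gives $W_\lambda(0)\le K(0)$. In either case, Lemma 3.3 shows that both factors are nonnegative and nondecreasing.

The second factor exceeds $\frac12$ for large $r$. The first is smooth, is less than $1$, and tends to $1$. So it has positive derivative at arbitrarily large points. Take $[r_1,r_2]$ to be a small interval around such a point. ∎

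### 3.3 Proof of Theorem 1.1

*Part 1.* Let $\lambda\le\Lambda_T$ and $\lambda_+=\max\{\lambda,0\}$. By (2.6), Proposition 3.4 and (D),
$$J_\lambda(F)\le J_{\lambda_+}(F)\le\mathcal R(|F|)\le S_{n,s}^{-1}\|F\|_{q'}^2.$$
Together with (2.4) and (C), this gives $H_T(\lambda)=S_{n,s}$. A minimizer would produce an optimizer in (D) that vanishes outside $\mathbb B$, and there is none.

*Part 2.* Let $\Lambda_T<\lambda\le b$, and put $F_\varepsilon=U_\varepsilon^p\mathbf 1_{\{|x|<1/2\}}$. By (D),
$$\mathcal R(F_\varepsilon)\ge\mathcal R(U_\varepsilon^p)-2c\int_{|x|\ge1/2}U_\varepsilon^q\,dx\ge S_{n,s}^{-1}\|F_\varepsilon\|_{q'}^2-O(\varepsilon^n).$$
By (2.6),
$$J_\lambda(F_\varepsilon)-\mathcal R(F_\varepsilon)=\iint\big(\phi(x)\phi(y)\big)^a(W_\lambda-K)(d(x,y))\,F_\varepsilon(x)F_\varepsilon(y)\,dx\,dy.$$

The kernel here is lower semicontinuous and bounded below for $|x|,|y|\le\frac12$. By (3.3), its value at $x=y=0$ lies in $(0,\infty]$. The measures $\varepsilon^{-a}F_\varepsilon\,dx$ converge weakly to a positive multiple of the Dirac mass at the origin. Hence the double integral is at least $c'\varepsilon^{2a}$ for small $\varepsilon$, with $c'>0$. Since $2a<n$, (2.4) yields
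$$H_T(\lambda)<S_{n,s}=H_T(0).$$

Positivity of the level follows from (B), and attainment from (C). Finally, let $\Lambda_T<\lambda<\lambda'\le b$. A minimizer for $\lambda$ lies in $H^s$ and has a strictly smaller quotient at $\lambda'$. This gives the strict monotonicity. ∎

### 3.4 Proof of Theorem 1.2

For $c>0$, put
$$\Pi_c(\beta)=\frac{\Gamma(c)^2}{|\Gamma(c+i\beta)|^2}=\prod_{j\ge0}\Big(1+\frac{\beta^2}{(c+j)^2}\Big).$$
For $\beta\ne0$, the function $\log\Pi_c$ is decreasing and convex in $c$. Set $X_s=\widetilde m_s/\widetilde b=\Pi_{1/2}/\Pi_{s+1/2}$, and note that $D_n=\Gamma(\rho)^2\beta^2\Pi_1/\Pi_\rho$. For real $n$ with $2s<n<4s$ and $n\ge2$, define
$$Z(n,s)=\frac{\pi(\frac n2-s)\Gamma(s)^2}{\Gamma(\frac n2)^2\,\Gamma(s+\frac12)^2}\int_{\mathbb R}\frac{D_n(\beta)}{X_s(X_s-1)}\,d\beta.\tag{3.6}$$
Then $M_{\widetilde{\mathcal P}_s}(\widetilde b)$ is a positive multiple of $Z(n,s)-1$.

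**Step 1: the critical order.** As $s$ increases, $X_s$ increases, while $\frac n2-s$ and $\Gamma(s)/\Gamma(s+\frac12)$ decrease. So $Z(n,\cdot)$ is continuous and strictly decreasing. It tends to $\infty$ as $s\downarrow n/4$ and to $0$ as $s\uparrow n/2$. This proves part 1.

**Step 2: the line $n=4s-1$.** Let $E(s)=Z(4s-1,s)$ for $s\ge1$. Since the digamma function is concave, the function
$$\Theta(x)=\frac{\Gamma(x-\frac12)\Gamma(x+\frac12)}{\Gamma(x)^2}$$
is decreasing. The dependence of $Z$ on $n$ is through the factor
$$\frac{n/2-s}{n/2-1}\cdot\frac1{\Theta(\rho)\,\Pi_\rho},$$
which increases with $n$ when $s\ge1$. Therefore
$$Z(n,s)\le E(s)\qquad\text{for }s\ge1,\ n\le4s-1.\tag{3.7}$$

Next,
$$E(s)=\frac{\pi\,\Gamma(s)^2\,\Theta(2s-\frac12)}{2\,\Gamma(s+\frac12)^2}\int_{\mathbb R}\frac{\beta^2\Pi_1}{\Pi_{1/2}^2}\cdot\frac{\Pi_{s+1/2}^2}{\Pi_{2s-1}}\cdot\frac{d\beta}{1-X_s^{-1}}.$$
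When $2s-1\ge s+\frac12$, convexity of $\log\Pi_c$ shows that $\Pi_{s+1/2}^2/\Pi_{2s-1}$ is nonincreasing in $s$. The other factors that depend on $s$ are decreasing. Hence $E$ is decreasing on $[\frac32,\infty)$.

**Step 3: four values of $E$.** Since $X_1=1+4\beta^2$ and $D_3=\beta^2$,
$$E(1)=\frac8\pi\int_{\mathbb R}\frac{d\beta}{4(1+4\beta^2)}=1.$$
For $s\ge1$, the inequality $X_s\ge X_1$ gives
$$\frac1{X_s(X_s-1)}\le\frac{1+4\beta^2}{4\beta^2X_s^2}.\tag{3.8}$$

For $s=\frac54$ we have $D_4=\frac14(1+4\beta^2)\beta\tanh\pi\beta$. By convexity,
$$X_{5/4}\ge(1+4\beta^2)\Big(\frac{\Pi_{3/2}}{\Pi_{5/2}}\Big)^{1/4}=(1+4\beta^2)\big(1+\tfrac49\beta^2\big)^{1/4}.$$
Also $\Gamma(\frac54)=0.906\ldots<\Gamma(\frac74)=0.919\ldots$. Using (3.8) and $\tanh x\le\min\{x,1\}$, we obtain
$$E(\tfrac54)\le\frac{3\pi}{32}\int_0^\infty\frac{\tanh\pi\beta}{\beta\sqrt{1+\frac49\beta^2}}\,d\beta\le\frac{3\pi}{32}\Big(1+\operatorname{arsinh}\frac{3\pi}2\Big)<0.96.$$

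For $s=\frac32$ we have $D_5=\beta^2(1+\beta^2)$ and $X_{3/2}=(1+\beta^2)\pi\beta\coth\pi\beta$. The bound $\sinh x\le xe^{x^2/6}$ for $x\ge0$ implies $x^2\coth^2x\ge1+\frac23x^2$. So (3.8) gives
$$E(\tfrac32)\le\frac\pi9\int_{\mathbb R}\frac{(1+4\beta^2)\,d\beta}{(1+\beta^2)(1+6\beta^2)}=\frac{\pi^2}9\Big(\frac35+\frac2{5\sqrt6}\Big)<0.84.$$

For $s=2$, partial fractions give
$$E(2)=\frac6{25\pi}\int_{\mathbb R}\frac{(\beta^2+1)(\beta^2+4)\,d\beta}{(\beta^2+\frac14)(\beta^2+\frac94)(\beta^2+\frac52)}=1-\frac{24}{25}\sqrt{\frac25}<\frac25.$$

The first three values and Step 2 prove part 2. Part 3 for $\widetilde{\mathcal P}_s$ follows.

**Step 4: the operator $\mathcal P_s$.** Let $n\ge3$ and $s\ge\frac{n+1}4$. Put $Y=1-\Pi_{s+1/2}^{-1}\in[0,1)$. By (A),
$$m_s-b=\widetilde b\,(X_s-1-Y\sin\pi s).$$
If $\sin\pi s\le0$, it follows that $M_{\mathcal P_s}(b)\le M_{\widetilde{\mathcal P}_s}(\widetilde b)\le0$.

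If $\sin\pi s>0$, then $s>2$, and
$$Y\le\log\Pi_{s+1/2}\le\frac{\beta^2}s\le\frac{X_s-1}8.$$
Hence
$$\frac1{X_s-1-Y\sin\pi s}-\frac1{X_s}=\frac{1+Y\sin\pi s}{X_s(X_s-1-Y\sin\pi s)}\le\frac{16}7\cdot\frac1{X_s(X_s-1)}.$$
By (3.7) and Steps 2 and 3, $\frac{16}7Z(n,s)\le\frac{16}7E(2)<1$. Thus $M_{\mathcal P_s}(b)<0$, which completes part 3. ∎

## 4 Fractional Brezis–Nirenberg Problems

We use a difference-quotient form of Pohozaev's dilation argument, in the spirit of [19]. Working with $J_\lambda$ removes the need for boundary regularity. For $1<t<2$, set
$$v_t(x)=t^av(tx),\qquad F_t(x)=t^{n-a}F(tx).$$
These functions still vanish outside $\mathbb B$. The dilation preserves $\|F\|_{q'}$, $\|v\|_{\dot H^s}$ and $\int Fv$.

### 4.1 A Dilation Estimate

**Lemma 4.1.** Let $\lambda\le\Lambda_T$, let $u$ be a positive solution of (1.1), and put $F=v^p$. If $v\le\mathcal I_s*F$, then
$$J_\lambda(F_t)-J_\lambda(F)\le C(t-1)^2.$$

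**Proof.** We first show that $v$ is bounded, by the usual regularity lifting; compare [10]. Put
$$V=v^{p-1}\mathbf 1_{\{v>N\}},\qquad \mathcal Tg=\mathbf 1_{\mathbb B}\,\mathcal I_s*(Vg).$$
Fix $\ell>np/(2s)$. As $N\to\infty$, $\|V\|_{n/(2s)}\to0$. By the Hölder and Hardy–Littlewood–Sobolev inequalities, $\mathcal T$ has norm at most $\frac12$ on both $L^q(\mathbb B)$ and $L^\ell(\mathbb B)$ when $N$ is large. Iterating $v\le\mathcal Tv+C_N$ gives $v\le\sum_j\mathcal T^jC_N\in L^\ell$. Hence $v\le\mathcal I_s*v^p\in L^\infty$.

Now put $g=F_t-F$. Since $q'<2$, the function $x\mapsto x^{q'}$ is uniformly convex on bounded subintervals of $[0,\infty)$. Also $F^{q'-1}=v$. So there is $c>0$ such that
$$0=\frac1{q'}\int(F_t^{q'}-F^{q'})\,dx\ge\int vg\,dx+c\|g\|_2^2.$$
The equation says that $v$ represents $F$ in $\mathcal X_\lambda$. Therefore
$$J_\lambda(F_t)-J_\lambda(F)=2\int vg\,dx+J_\lambda(g)\le-2c\|g\|_2^2+J_{\lambda_+}(g).$$

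By Proposition 3.4, the kernel of $J_{\lambda_+}$ is at most $C_s|x-y|^{2s-n}$. It thus defines a compact operator on $L^2(\mathbb B)$. Hence there are finitely many $\varphi_i\in C_c^\infty(\mathbb B)$, independent of $t$, with
$$J_{\lambda_+}(g)\le c\|g\|_2^2+\sum_i\Big(\int g\varphi_i\,dx\Big)^2.$$
Finally,
$$\int g\varphi_i\,dx=\int F(x)\big(t^{-a}\varphi_i(x/t)-\varphi_i(x)\big)dx=O(t-1).\qquad∎$$

### 4.2 Proof of Theorem 1.4

*Existence.* Let $\Lambda_T<\lambda\le b$, and let $u$ be a minimizer from Theorem 1.1. Then $f=|u|^{q-2}u$ attains (2.4). Since $G_\lambda>0$, we would have $J_\lambda(|f|)>J_\lambda(f)$ if $f$ changed sign. So $u$ has one sign, and a multiple of $u$ is a positive solution.

For the converse, suppose that $u$ is a positive solution, and put $F=v^p$. We rule out three ranges of $\lambda$.

**Case 1: $0\le\lambda\le\Lambda_T$.** Here $u=G_\lambda*u^p$. Thus $0<v\le\mathcal I_s*F$ almost everywhere in $\mathbb B$, and Lemma 4.1 applies.

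Write $d=d(x,y)$ and $d_t=d(x/t,y/t)$. Changing variables in (2.6), we get
$$J_\lambda(F_t)-J_\lambda(F)=C_s\iint\frac{\kappa_\lambda(d_t)-\kappa_\lambda(d)}{|x-y|^{2a}}F(x)F(y)\,dx\,dy.$$
By (2.1), $\sinh(d_t/2)\le t^{-1}\sinh(d/2)$. So the integrand is nonnegative, by Proposition 3.4.

On the set where $\frac12(r_1+r_2)\le d\le r_2$, we also have $d_t\le d-c(t-1)$. There, Proposition 3.4 gives $\kappa_\lambda(d_t)-\kappa_\lambda(d)\ge c'(t-1)$ for $t$ near $1$. This set has positive measure, so
$$J_\lambda(F_t)-J_\lambda(F)\ge c''(t-1)$$
with $c''>0$. This contradicts Lemma 4.1 as $t\downarrow1$.

**Case 2: $\lambda<0$.** By assumption, $T=\widetilde{\mathcal P}_s$ or $\sin\pi s\ge0$, so $b>0$. The equation gives $u+|\lambda|G_0*u=G_0*u^p$. Hence $v\le\mathcal I_s*F$, and Lemma 4.1 applies again.

By (A) and (2.1), $\mathcal X_\lambda$ corresponds to the closure of $C_c^\infty(\mathbb B)$ in $\dot H^s(\mathbb R^n)$, and
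$$Q_\lambda(v)=\|v\|_{\dot H^s}^2+c_T\iint\frac{v(x)v(y)}{[x,y]^{n+2s}}\,dx\,dy+|\lambda|\int\phi^{2s}v^2\,dx.$$
Here $c_T=0$ for $\widetilde{\mathcal P}_s$, and $c_T=-C_{-s}\ge0$ for $\mathcal P_s$ with $\sin\pi s\ge0$.

Replace $v$ by $v_t$. The first term is unchanged. The second does not increase, because $v\ge0$ and $t[x/t,y/t]\ge[x,y]$. The third is multiplied by at most $t^{-2s}$. Now use $v_t$ as a competitor in $J_\lambda(F_t)$, and recall that $\int Fv=Q_\lambda(v)=J_\lambda(F)$. This gives
$$J_\lambda(F_t)-J_\lambda(F)\ge Q_\lambda(v)-Q_\lambda(v_t)\ge|\lambda|(1-t^{-2s})\|u\|_2^2,$$
which again contradicts Lemma 4.1.

**Case 3: $\lambda>b$.** Write $(m-b)^{-1}=\int e^{-t\beta^2}d\eta(t)$. For $0\le\varphi\in C_c^\infty$, the function
$$w_\tau=\int_{(0,\tau]} e^{tL}\varphi\,d\eta(t)$$
is nonnegative and lies in $H^{2s}$. By the spectral theorem, $(T-b)w_\tau\to\varphi$ in $L^2$ as $\tau\to\infty$. Testing (1.1) with $w_\tau$ and passing to the limit gives
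$$u\ge(\lambda-b)\,G_b*u.$$
In particular $u>0$ almost everywhere. Schur's test then yields $J_b(f)\le(\lambda-b)^{-1}\|f\|_2^2$ for $f\in C_c^\infty$. This is impossible, since $J_{\lambda'}\le J_b$ and $\|(T-\lambda')^{-1}\|=(b-\lambda')^{-1}$ for every $\lambda'<b$.

The last assertion of the theorem follows from Theorem 1.2. ∎

## 5 Appendix

The two computations below concern Remark 1.2. They are not used in the proofs.

### 5.1 The Dimension $n=2k+2$

Since $W_\lambda(0)\ge\lambda\|G_0\|_2^2$, the first-order test with the Green function gives a strict gap for $\lambda>K(0)/\|G_0\|_2^2$. For $n=2k+2$ and $k\ge2$, (E) gives $G_0=C_k(4z)^{-1}(1+z)^{-k}$. Therefore
$$K(0)=\frac{kC_k}4,\qquad \|G_0\|_2^2=\frac{4^k\pi^{k+1}C_k^2}{4(k-1)\,k!},\qquad \frac{K(0)}{\|G_0\|_2^2}=(k-1)(k!)^2.$$
This number exceeds $b=\Gamma(k+\frac12)^2/\pi$, so the test gives no gap below the spectral bottom. The bound stated in [14] for this dimension is $4^{-k}(k-1)(k!)^2$. This suggests that a normalizing factor was lost there.

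### 5.2 The Paneitz Operator on $\mathbb H^7$

Here $\mathcal P_2-\frac9{16}=\mathcal A^2(\mathcal A^2+\nu^2)$ with $\nu^2=\frac52$, and the resolvent kernels are elementary. With $c=\coth r$, they give
$$\kappa_b(r)=\frac{4\big[3c^2-1-e^{-\nu r}(\nu^2+3\nu c+3c^2-1)\big]}{5\cosh^3(r/2)}=1-\frac3{5\sqrt{10}}\,r^3+O(r^4).$$
Independently, (3.3) predicts that the coefficient of $r^3$ is $-\frac5{16}(1-E(2))$. By Step 3 of Section 3.4, this is the same number. Numerically, $\kappa_b(\frac12)\approx0.977$ and $\kappa_b(1)\approx0.847$, in agreement with Proposition 3.4.

## References

1. N. Abatangelo, S. Jarohs, A. Saldaña, Green function and Martin kernel for higher-order fractional Laplacians in balls, *Nonlinear Anal.* 175 (2018).
2. J.-P. Anker, P. Bougerol, T. Jeulin, The infinite Brownian loop on a symmetric space, *Rev. Mat. Iberoam.* 18 (2002).
3. R. D. Benguria, R. L. Frank, M. Loss, The sharp constant in the Hardy–Sobolev–Maz'ya inequality in the three dimensional upper half-space, *Math. Res. Lett.* 15 (2008).
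4. H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983).
5. H. Chen, R. Chen, On Poincaré–Sobolev levels for fractional GJMS operators on hyperbolic space, arXiv:2602.03299.
6. N. De Nitti, T. König, Critical functions and blow-up asymptotics for the fractional Brezis–Nirenberg problem in low dimension, *Calc. Var. Partial Differential Equations* 62 (2023).
7. S. Dipierro, H.-C. Grunau, Boggio's formula for fractional polyharmonic Dirichlet problems, *Ann. Mat. Pura Appl.* 196 (2017).
8. O. Druet, Elliptic equations with critical Sobolev exponents in dimension 3, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 19 (2002).
9. J. Li, G. Lu, Q. Yang, Higher order Brezis–Nirenberg problem on hyperbolic spaces: existence, nonexistence and symmetry of solutions, *Adv. Math.* 399 (2022).
10. Y. Y. Li, Remark on some conformally invariant integral equations: the method of moving spheres, *J. Eur. Math. Soc.* 6 (2004).
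11. E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).
12. G. Lu, C. Tao, Existence and symmetry of extremals for the high order Hardy–Sobolev–Maz'ya inequalities, arXiv:2602.05203.
13. G. Lu, Q. Yang, Paneitz operators on hyperbolic spaces and high order Hardy–Sobolev–Maz'ya inequalities on half spaces, *Amer. J. Math.* 141 (2019).
14. G. Lu, Q. Yang, Green's functions of Paneitz and GJMS operators on hyperbolic spaces and sharp Hardy–Sobolev–Maz'ya inequalities on half spaces, *Adv. Math.* 398 (2022); arXiv:1903.10365.
15. G. Lu, Q. Yang, Explicit formulas of fractional GJMS operators on hyperbolic spaces and sharp fractional Poincaré–Sobolev and Hardy–Sobolev–Maz'ya inequalities, arXiv:2310.15973.
16. G. Mancini, K. Sandeep, On a semilinear elliptic equation in $\mathbb H^n$, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 7 (2008).
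17. R. Musina, A. I. Nazarov, Fractional Hardy–Sobolev inequalities on half spaces, arXiv:1707.02710.
18. P. Pucci, J. Serrin, Critical exponents and critical dimensions for polyharmonic operators, *J. Math. Pures Appl.* 69 (1990).
19. X. Ros-Oton, J. Serra, Nonexistence results for nonlocal equations with critical and supercritical nonlinearities, *Comm. Partial Differential Equations* 40 (2015).
20. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
21. R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, *J. Differential Geom.* 20 (1984).
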